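\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{{\cal B}}
\newcommand{\M}{{\cal E}}
\newcommand{\HH}{{\cal H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\qed}{\hfill{\rule[-.2mm]{3mm}{3mm}}\medskip}

\begin{document}

\title{\bf Random Packing of Cubes in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pack cubes of side 2 one after another, at random lattice positions,
in a $d$-dimensional box of side 4 until no room is left. Simulations
going back to Itoh and Ueda suggested that the final density decays
like a power of $d$, while the known lower bound is exponentially
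small. We show that the density is asymptotic to
$\Phi(\log d)/\log d$, where $\Phi$ is an explicit function
oscillating about $1/(2\log 2)$. The same formula holds on finer
lattices, and a polylogarithmic lower bound holds for a continuum
version of the model.
\end{abstract}

\section{Introduction}

Fix an integer $N\ge2$. Cubes $z+[0,N)^d$ arrive one at a time in the
box $[0,2N)^d$, their positions $z$ being independent and uniform on
$\{0,1,\ldots,N\}^d$. A cube is {\em packed} if it is disjoint from
all cubes packed before it, and is otherwise rejected. Eventually the
box is saturated. Let $M_d$ be the number of cubes it then contains,
and let
$$
\gamma_d:=2^{-d}\,\E M_d
$$
be the mean packing density. The case $N=2$ is the {\em simple cubic
random packing} of Itoh and Ueda \cite{IU} and Itoh and Solomon
\cite{IS}.

The model is a test case for the question of how random sequential
packing depends on the dimension. R\'enyi \cite{Re} found the
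saturation density on the line, and Pal\'asti \cite{Pa} conjectured
that its powers give the density for parallel cubes in higher
dimensions. Experiments contradict this product law \cite{BS}, but
large boxes can be simulated only for small $d$. Simple cubic packing
was simulated up to $d=11$ \cite{IU,IS}. The data suggested that
$\gamma_{d+1}/\gamma_d\to1$, and more precisely that $\gamma_d$ obeys
a power law $d^{-\alpha}$. The problem is discussed in the monograph
of Dutour Sikiri\'c and Itoh \cite{DI2}, who also studied the limit
$N\to\infty$ with $d$ fixed \cite{DI1}. For large $d$, the best
rigorous result known to us is the following; see also \cite{DIP}.

\begin{theo} \label{old} (Poyarkov's lower bound \cite{Po})
If $N=2$, then $\gamma_d\ge(3/4)^d$ for all $d$.
\end{theo}

The purpose of this paper is to find the asymptotic value of
$\gamma_d$. It turns out that the first of the two predictions is
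correct and the second is not.

We also describe the packed cubes. For $x\in\{0,1\}^d$, the corner
region $Nx+[0,N)^d$ meets exactly one cube of the saturated packing
(see Section 2.1). Let $k_x$ be the number of coordinates in which
this cube touches neither wall of the box. All logarithms are natural.
For $s>0$ put
\begin{equation}\label{Phi}
\Phi(s):=\frac12\sum_{j\in\Z}2^js\,\exp(-2^js).
\end{equation}
We prove two theorems.

\begin{theo} \label{main1} (Asymptotic packing density)
For every fixed $N\ge2$, as $d\to\infty$,
$$
\gamma_d=\frac{\Phi(\log d)}{\log d}
+O\left(\frac{\log\log d}{(\log d)^2}\right).
$$
Moreover $M_d/\E M_d\to1$ in probability.
\end{theo}

\begin{theo} \label{main2} (Local structure of the packing)
For every fixed $N\ge2$, uniformly in $x$ and in the integer $k$,
$$
P[k_x\le k]=\exp(-2^{-k}\log d)
+O\left(\frac{\log\log d}{\log d}\right).
$$
If $x$ and $y$ differ in more than $\log d$ coordinates, then
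$P[k_x\le k,\ k_y\le l]$ equals $\exp(-(2^{-k}+2^{-l})\log d)$ up to
an error of the same order.
\end{theo}

{\em Remarks.} (i) Clearly $\Phi(2s)=\Phi(s)$. As usual for such sums
\cite{FGD}, Poisson summation gives
$$
\Phi(s)=\frac1{2\log2}\sum_{n\in\Z}
\Gamma\Big(1+\frac{2\pi in}{\log2}\Big)s^{-2\pi in/\log2}.
$$
Thus $\Phi$ is not constant, although it stays within $10^{-5}$ of
$1/(2\log2)=0.7213\ldots$. It follows that
$\gamma_{d+1}/\gamma_d\to1$, that $d^\alpha\gamma_d\to\infty$ for
every $\alpha>0$, and that $\gamma_d\log d$ has no limit.

(ii) One step of our proof resembles the method of Baryshnikov and Yukich
\cite{BY}, which builds on that of Penrose and Yukich \cite{PY}. There
the input is a space-time Poisson process, and the probability that
several test objects can all be packed nearly factorizes, because the
sets of arrivals able to influence them, their causal cones, are
usually disjoint. Our box is too narrow for whole cones to be
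disjoint. We keep only the first layer of each cone and absorb the
deeper layers into a random clock. Disjointness of the first layers
then gives an exact factorization, and most of the work goes into
showing that the clocks agree with each other.

(iii) The side of the box is fixed while $d$ grows, so nothing is
claimed about the infinite volume densities in Pal\'asti's conjecture.
We also leave open whether $M_d$ is asymptotically normal.

\section{Related Models}

\subsection{Partitions of the discrete cube}

A {\em face} $C$ of $\{0,1\}^d$ is obtained by fixing the coordinates
outside a set $J(C)$ of {\em free directions}. Its dimension is
$|J(C)|$, and we regard vertices as faces of dimension zero. To a
position $z$ we associate the face whose $i$-th coordinate is $0$ if
$z_i=0$, is $1$ if $z_i=N$, and is free otherwise. The vertices of
this face index the corner regions that the cube meets. Cubes at $z$
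and $z'$ are disjoint iff $\{z_i,z_i'\}=\{0,N\}$ for some $i$, that
is, iff their faces are disjoint.

Put $q:=N-1$. The packing may therefore be generated as follows. The
faces $C$ arrive according to independent Poisson processes of rates
$w(C):=q^{\dim C}$. A face is {\em vacant} while it is disjoint from
all packed faces, and it is packed if it is vacant on arrival. Since
single vertices also arrive, the packed faces eventually partition
$\{0,1\}^d$. Let $C_x$ be the packed face containing $x$ and $T_x$
the time at which it is packed. Then $k_x=\dim C_x$, and
\begin{equation}\label{count}
M_d=\sum_x2^{-k_x},\qquad \gamma_d=\E\,2^{-k_0}.
\end{equation}

The law of the process is invariant under the symmetries of the cube.
If the variables $g(y)\ge0$ are defined equivariantly from the
process, then summing over all vertices shows that
\begin{equation}\label{transport}
\E\Big[\frac1{|C_0|}\sum_{y\in C_0}g(y)\Big]=\E\,g(0).
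\end{equation}

Let $\B(C)$ be the family of faces that meet $C$. These are the
arrivals that can block $C$, and they form the first layer of its
causal cone. Three pairwise intersecting faces have a common vertex,
as one checks in each coordinate. Hence
\begin{equation}\label{helly}
\B(C)\cap\B(C')=\B(C\cap C')\qquad\text{whenever }C\cap C'\ne\emptyset .
\end{equation}

\subsection{Greedy matchings in hypergraphs}

In this form the model is the random greedy matching process in the
hypergraph of faces. The theory of such processes \cite{RT,Sp}
suggests the answer. Suppose that the vertices were uncovered
independently, each with probability $e^{-u}$. A given vertex would
then be covered by $k$-dimensional faces at rate
\begin{equation}\label{rk}
r_k(u):=\binom dk q^k\exp(-2^ku),\qquad\text{where}\qquad
\frac{r_{k+1}(u)}{r_k(u)}=\frac{q(d-k)}{k+1}\exp(-2^ku).
\end{equation}
The largest rate has $2^ku$ roughly between $\log d$ and $2\log d$,
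and this leads to (\ref{Phi}).

This argument is only a guide and is not used below. The results of
\cite{RT,Sp} concern edges of a fixed size. Here the edge sizes range
from $1$ to $2^d$, the first faces packed have dimension proportional
to $d$, and one must exclude the possibility that nearby faces line
up along common directions.

\section{Auxiliary Results}

From now on $d$ is large, and implied constants depend only on $N$. Set
$$
L:=\log d,\quad K:=\lceil L^{2/3}\rceil,\quad A:=1+2\log L,\quad
\eta:=4^{-K},\quad \kappa:=\frac1{1+q},\quad\theta:=1-\kappa .
$$
We often use the fact that $\exp(O(K\log L))=d^{o(1)}$.

\subsection{Exponential Decay}

Let $I_t(D)$ be the indicator that the face $D$ is vacant at time $t$.
Let $\B$ be a family of faces. We allow each member to be withdrawn
after a stopping time, and write $\B_s$ for the family at time $s$.
The {\em hazard} of $\B$ is
$$
H_t(\B):=\int_0^t\sum_{D\in\B_s}w(D)I_s(D)\,ds .
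$$
It is the compensator of the number $n_t$ of faces packed by time $t$
while they were members of $\B$. The process
$$
\M_t(\B):=\one\{n_t=0\}\exp H_t(\B)
$$
is bounded on bounded time intervals and satisfies
$d\M_t=-\M_{t-}(dn_t-dH_t)$. It is therefore a martingale with mean
one (see \cite{Br} for this standard construction). Directly from the
definition,
\begin{equation}\label{product}
\M_t(\B)\,\M_t(\B')=\M_t(\B\cup\B')\exp H_t(\B\cap\B').
\end{equation}
For disjoint families this is the factorization mentioned in Remark
(ii). We shall also use the following form of the compensator
property: if the processes $\chi_t(C)\ge0$ are predictable, then
\begin{equation}\label{comp}
\E\,\chi_{T_0}(C_0)=\int_0^\infty
\E\sum_{C\ni0}w(C)I_t(C)\chi_t(C)\,dt .
\end{equation}

The {\em clock} of a face $C$ is $\Lambda_t(C):=H_t(\B(C))$, and we
write
$$
\M_t(C):=\M_t(\B(C))=I_t(C)e^{\Lambda_t(C)} .
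$$
The clock of a vertex $x$ stops at time $T_x$. Let $\xi_x$ be its
final value. We omit the subscript $t$ when the time is fixed.

For a vertex $y$ and a set $J$ of directions, let $\mu_y(J)$ be the
hazard, up to time $t$, of the single face through $y$ with free
directions $J$. We view $\mu_y$ as a measure on the sets $J$. Its
total mass is $\Lambda(y)$. A face $D$ that meets $C$ does so in
$2^{|J(D)\cap J(C)|}$ vertices, so
\begin{equation}\label{split}
\Lambda(C)=\sum_{y\in C}\sum_J2^{-|J\cap J(C)|}\mu_y(J)
\le\sum_{y\in C}\Lambda(y).
\end{equation}
Subfaces of vacant faces are vacant. Writing
$\mu_y[i]:=\mu_y\{J:i\in J\}$, we obtain
\begin{equation}\label{down}
\mu_y(J\cup\{i\})\le q\,\mu_y(J)\quad(i\notin J),
\qquad\text{and hence}\qquad\mu_y[i]\le\theta\Lambda(y).
\end{equation}

\begin{lemm}\label{decay}
(i) Each $\xi_x$ is exponential with mean one.

(ii) Uniformly in $k\ge1$, $P[k_0\ge k]=O(kL\,2^{-\kappa k})$.

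(iii) If $x$ and $y$ differ in $k$ coordinates, then for all $u,v\ge0$
$$
0\le P[\xi_x>u,\ \xi_y>v]-e^{-u-v}\le P[k_0\ge k].
$$
\end{lemm}

{\em Proof.} (i) Stop $\M(x)$ when $\Lambda(x)$ reaches $u$. This
martingale is bounded by $e^u$. Its limit is $e^u$ if $\xi_x>u$ and is
$0$ if $\xi_x<u$. Thus $P[\xi_x>u]\le e^{-u}\le P[\xi_x\ge u]$ for all
$u$.

(ii) Let $\bar\xi$ be the average of $\xi_y$ over $y\in C_0$. If
$\bar\xi\le v$, then at least half of these $\xi_y$ are at most $2v$.
So (\ref{transport}) and (i) give $P[\bar\xi\le v]\le4v$. By
(\ref{split}), (\ref{down}) and Jensen's inequality, every
$k$-dimensional face satisfies
$\Lambda(C)\ge2^{-\theta k}\sum_{y\in C}\Lambda(y)$.

Take $v:=2kL\,2^{-\kappa k}$. If $k_0=k$ and $\bar\xi>v$, then the
clock of $C_0$ exceeds $2kL$ before $C_0$ is packed. Hence one of the
at most $d^k$ faces $C\ni0$ of dimension $k$ has
$\sup_t\M_t(C)\ge d^{2k}$. The maximal inequality yields
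$$
P[k_0=k]\le8kL\,2^{-\kappa k}+d^{-k},
$$
and summation gives (ii).

(iii) Stop $\M(x)$ and $\M(y)$ when their clocks reach $u$ and $v$
respectively, and apply (\ref{product}) at $t=\infty$. This gives
$$
e^{-u-v}=\E\big[\one\{\xi_x>u,\ \xi_y>v\}\,e^{-H}\big],
\qquad 0\le H\le H_\infty(\B(x)\cap\B(y)).
$$
Finally $1-e^{-H}\le H$ and $\E H\le P[C_x=C_y]\le P[k_0\ge k]$. \qed

\subsection{Correlation Functions}

The correlation functions of the uncovered set are the probabilities
that given faces are vacant. Markov's inequality gives the basic bound
\begin{equation}\label{markov}
P[I_t(C)=1,\ \Lambda_t(C)\ge v]\le e^{-v}.
\end{equation}
To use it we need near equality in (\ref{split}). This fails if the
faces competing with $C$ tend to share directions with it, and we now
show that such faces $C$ are rare.

\begin{defn}
Fix a time $t$. A vertex $y$ is {\em spoiled} if $\Lambda(y)>2K$ or
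$\mu_y\{J:|J|>L\}>\eta/2$. A face is {\em regular} if it has dimension
at most $K$ and no spoiled vertex.

A direction $i$ is {\em heavy at $y$} if $\mu_y[i]\ge\eta$, and it is
{\em dominant at $y$} if $\mu_y[i]\ge\Lambda(y)/L\ge\eta$. A regular
face $C$ is {\em heavy} if some $i\in J(C)$ is heavy at some $y\in C$,
and is {\em light} otherwise.
\end{defn}

These properties are predictable, since hazards are continuous and
adapted. By (\ref{split}), a light face satisfies
\begin{equation}\label{light}
\Lambda(C)\ge\sum_{y\in C}\Lambda(y)-\varepsilon_0,
\qquad\varepsilon_0:=K2^K\eta=K2^{-K}.
\end{equation}
If $y$ is not spoiled and $i$ is heavy at $y$, then at least half of
$\mu_y[i]$ comes from sets with $|J|\le L$. These contributions add up
over $i$ to at most $L\Lambda(y)$. So an unspoiled vertex has at most
$4KL/\eta$ heavy directions and at most $2L^2$ dominant directions.

\begin{lemm}\label{regular}
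The probability that $C_0$ is not regular at time $T_0$ is at most
$2^{-\kappa K+o(K)}$.
\end{lemm}

{\em Proof.} By (\ref{comp}), the final value of $\mu_0\{|J|>L\}$ has
mean $P[k_0>L]$. Thus $0$ is spoiled at time $T_0$ with probability at
most $e^{-2K}+2\eta^{-1}P[k_0>L]$. By (\ref{transport}), the
probability in question is at most
$$
P[k_0>K]+2^K\big(e^{-2K}+2\eta^{-1}P[k_0>L]\big).
$$
Now use Lemma \ref{decay}(ii). \qed

Put $\rho(u):=\sum_{k=0}^Kr_k(u)$, with $r_k$ as in (\ref{rk}). Let
$\HH_t(u)$ be the set of faces $C$ which at time $t$ are vacant and
heavy and satisfy $\sum_{y\in C}\Lambda(y)\ge u|C|$.

\begin{prop}\label{heavy}
There is a constant $c>0$ such that for all $t\ge0$ and $0\le u\le A$,
$$
\E\sum_{C\in\HH_t(u),\ C\ni0}w(C)\le d^{-c}\rho(u).
$$
\end{prop}

{\em Proof.} We give each $C\in\HH_t(u)$ a {\em root} $y_0$ and a
{\em core} $G_0$, which is a face with $y_0\in G_0\subset C$. If some
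direction of $C$ is dominant at some vertex of $C$, let $y_0$ be a
vertex with the most dominant directions in $J(C)$, and let $G_0$ be
spanned by these directions. Otherwise choose $y_0\in C$ and
$i\in J(C)$ with $i$ heavy at $y_0$, and let $G_0$ be the edge at
$y_0$ in direction $i$. Write
$$
h:=\dim G_0\ge1,\qquad k:=\dim C=h+n .
$$
Every vertex of $C$ has at most $h$ dominant directions in $J(C)$. In
any realization, the number of possible cores with a given root is at
most $4KL/\eta+K(2L^2)^K=d^{o(1)}$.

\medskip
(a) {\em The clock of $C$ is not concentrated on a small subface.}
Define
$$
f(j):=2^{j+\kappa/2}u\ \text{ if }2^ju\ge L/4,\qquad
f(j):=0\ \text{ otherwise.}
$$
We claim that for every face $G$ with $G_0\subset G\subset C$,
\begin{equation}\label{spread}
\Lambda(C)-\Lambda(G)\ge f(\dim C-\dim G).
\end{equation}
Let $j:=\dim C-\dim G\le n$. We may assume that $2^ju\ge L/4$. Since
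$C$ is regular,
\begin{equation}\label{smallG}
\Lambda(G)\le\sum_{y\in G}\Lambda(y)\le2K\,2^{k-j}\le(8K/L)2^ku=o(2^ku).
\end{equation}
The vertices with $\Lambda(y)<L\eta$ contribute $o(1)$ to
$\sum_{y\in C}\Lambda(y)$, and we discard them. At any other vertex
$y$, the mean of $|J\cap J(C)|$ under the normalized measure $\mu_y$
is at most $\theta h+K/L$. By (\ref{split}), Jensen's inequality and
(\ref{smallG}),
\begin{equation}\label{first}
\Lambda(C)-\Lambda(G)\ge(2^{-\theta h}-o(1))\,2^ku .
\end{equation}

For large $h$ we argue differently. The difference
$\Lambda(C)-\Lambda(G)$ is the part of the double sum in (\ref{split})
that comes from faces missing $G$. Given $y\in C\setminus G$, choose a
coordinate $i$ which is fixed on $G$ at a value different from $y_i$.
A face through $y$ with $i\notin J$ misses $G$. By (\ref{down}), such
sets $J$ have $\mu_y$-mass at least $\kappa\Lambda(y)$. Conditionally
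on $i\notin J$, any direction lies in $J$ with probability at most
$\theta$, again by (\ref{down}), and a non-dominant one with
probability at most $1/(\kappa L)$. Jensen's inequality and
(\ref{smallG}) now give
\begin{equation}\label{second}
\Lambda(C)-\Lambda(G)\ge(1-o(1))\,\kappa\,2^{-\theta h}\,2^ku .
\end{equation}
The $o(1)$ terms are uniform, and $k-\theta h=n+\kappa h\ge j+\kappa h$.
Thus (\ref{spread}) follows from (\ref{second}) if
$\kappa2^{\kappa h}\ge4$, and from (\ref{first}) for the boundedly
many remaining values of $h$.

\medskip
(b) {\em A fixed core has few extensions.} Fix a deterministic face
$G_0$ of dimension $h$. Let $X(G_0)$ be the number of vacant faces
$C\supset G_0$ of dimension $h+n\le K$ which satisfy (\ref{spread})
for all intermediate $G$. We bound its $p$-th moment, with
$p:=\lceil L^2\rceil$, in the manner of \cite{JOR}.

Given faces $C^1,\ldots,C^p\supset G_0$ of dimension $h+n$, let $G^l$
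be the face between $G_0$ and $C^l$ spanned by $J(G_0)$ and by the
directions of $C^l$ that occur in an earlier $C^{l'}$. Put
$j_l:=\dim C^l-\dim G^l$. For $l'<l$ we have
$G_0\subset C^l\cap C^{l'}\subset G^l$. So by (\ref{helly}) the
families $\B(C^l)\setminus\B(G^l)$ are pairwise disjoint. If all $p$
faces are counted by $X(G_0)$, then the martingale $\M$ of the union
of these families is at least $\exp\sum_lf(j_l)$ at time $t$. This has
probability at most $\exp(-\sum_lf(j_l))$. Given its predecessors,
there are at most $d^j(pK)^K$ choices of $C^l$ with $j_l=j$. Therefore
$$
\|X(G_0)\|_p\le(pK)^K\sum_{j=0}^nd^je^{-f(j)} .
$$

For $j\le K$ we have $r_j(u)\ge d^{j-o(1)}\exp(-2^ju)$. If
$2^ju\ge L/4$, then
$$
d^je^{-f(j)}\le d^{-c_1+o(1)}r_j(u),\qquad c_1:=(2^{\kappa/2}-1)/4 .
$$
If $2^ju<L/4$, then $d^j\le d^{-1/2+o(1)}r_{j+1}(u)$, and here
$j+1\le K$ because $h\ge1$. We conclude that
$\|X(G_0)\|_p\le d^{-c_1+o(1)}\rho(u)$.

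\medskip
(c) {\em Summation.} A vertex lies in at most $d^K$ faces $G_0$ of
dimension $h$, and $d^{K/p}=O(1)$. So the expected maximum of $X(G_0)$
over these faces is also at most $d^{-c_1+o(1)}\rho(u)$. Multiplying
by the number of possible cores and summing over $h$ and $n$, we get a
bound of the same form for the expected number of faces in $\HH_t(u)$
with a given root. By symmetry, the expectation in the proposition is
$2^{-d}\,\E\sum_{C\in\HH_t(u)}|C|w(C)$. Since
$|C|w(C)\le(2q)^K=d^{o(1)}$, we may take $c:=c_1/2$. \qed

\subsection{Process of packed faces}

Define a deterministic increasing function $\sigma$ by
$$
\sigma(0)=0,\qquad \sigma'=e^\sigma\rho(\sigma).
$$
The right side is bounded and at least one, so there is a time $t_*$
with $\sigma(t_*)=A-1=2\log L$. We show that until $t_*$ the clocks of
most uncovered vertices are close to $\sigma$.

For $t\le t_*$ put
$$
a_t(x):=\min\{\Lambda_t(x),A\}-\sigma(t),\qquad
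S_t(C):=\sum_{x\in C}a_t(x).
$$
Say that $x$ is {\em capped} once $\Lambda(x)\ge A$, in which case
$a(x)\ge1$. Let $Z_t(x)\le e^A$ be the martingale $\M(x)$ stopped when
$x$ becomes capped. With $\psi(a):=1-(1+a)e^{-a}$, define
$$
m(t):=\E[Z_t(0)\,a_t(0)],\qquad\Psi(t):=\E[Z_t(0)\,\psi(a_t(0))].
$$
The function $\Psi$ is a kind of relative entropy, and we bound it by
Gronwall's inequality, in the spirit of \cite{Ya}. Since
$\psi'(a)=ae^{-a}$, for $a\le A$ we have
\begin{equation}\label{psi}
\min\{a^2,1\}\le6\psi(a),\qquad (a_-)^2\le2\psi(a),\qquad
a(1-e^{-a})\le6A\,\psi(a),
\end{equation}
where $a_-:=\max\{-a,0\}$. (For $a<0$, compare power series in $|a|$.)

Given a face $C$ and a time $t$, write $S=S_t(C)$ and set
$$
Y(C):=\begin{cases}
Se^{-S}&\text{if }S\ge0,\\
S&\text{if $S<0$ and no vertex of $C$ is capped,}\\
0&\text{otherwise.}
\end{cases}
$$

\begin{prop}\label{cavity}
Let $t\le t_*$, and let $C$ have dimension $k\le K$ with
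$2^k\sigma(t)\le3L$. Then
$$
2^{-k}\,\E[\M_t(C)Y(C)]\le m(t)+12\cdot2^{k/2}\Psi(t)+d^{-1/3}.
$$
\end{prop}

{\em Proof.} Let $\tau=\tau_C$ be the first time $s$ at which either
some vertex of $C$ is capped or
$\sum_{y\in C}\Lambda_s(y)=2^k\sigma(t)+L$. For $x\in C$ put
$$
V_{C,x}:=\M_{t\wedge\tau}\big(\B(C)\setminus\B(x)\big),\qquad
W_x:=Z_t(x)V_{C,x}.
$$
By (\ref{product}), $W_x$ is the value at time $t$ of a martingale
which coincides with $\M(C)$ up to time $\tau$.

We first show that $W_x$ may be replaced by $Z_t(x)$ in expectations
involving only $a_t(x)$. Let $C,C'$ be $k$-dimensional faces through
$x$ with $\dim(C\cap C')=i$. By (\ref{helly}), (\ref{product}),
(\ref{split}) and the definition of $\tau_C$,
$$
\E[V_{C,x}V_{C',x}]=1\ \text{ if }i=0,\qquad
\E[V_{C,x}V_{C',x}]\le\exp\min\{2^iA,4L\}\ \text{ if }i\ge1 .
$$
The proportion of pairs with a given $i$ is at most $(K^2/d)^i$. Hence
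the average $\bar V$ of $V_{C,x}$ over all $k$-dimensional faces
through $x$ has mean one and variance at most
$$
\sum_{i=1}^4(K^2/d)^ie^{16A}+\sum_{i\ge5}(K^2/d)^id^4=d^{-1+o(1)} .
$$
By symmetry, $\E[W_x\,g(a_t(x))]$ is the same for all these faces, so
it equals $\E[Z_t(x)\bar Vg(a_t(x))]$. It follows that if $|g|\le A^2$
on $[-A,A]$, then
\begin{equation}\label{replace}
\big|\E[W_x\,g(a_t(x))]-\E[Z_t(0)\,g(a_t(0))]\big|\le\delta_0,
\end{equation}
where $\delta_0=d^{-1/2+o(1)}$.

Now partition the probability space into three events:
$$
F_0:=\{\tau>t\},\qquad
F_1:=\{\tau\le t,\text{ some vertex of $C$ is capped at }\tau\},
$$
and $F_2:=\{\tau\le t\}\setminus F_1$. We have $Y\le S$ on $F_0$ and
$Y\le1$ on $F_1$. On $F_2$ we have $S\ge L$, because clocks increase,
and so $Y\le L/d$. Thus
\begin{equation}\label{three}
\E[\M_t(C)Y]\le\E[\M_t(C)S;F_0]+\beta+L/d,\qquad
\beta:=\E[\M_t(C);F_1].
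\end{equation}
By optional stopping, $\beta=\E[\M_\tau(C);F_1]=\E[W_x;F_1]$ for every
$x\in C$. Optional stopping, (\ref{replace}) and (\ref{psi}) also give
\begin{align*}
\beta&\le\sum_{y\in C}\E[\M_\tau(C);\ \tau\le t,\ y\text{ is capped at }\tau]\\
&\le\sum_{y\in C}\E[W_y;\ a_t(y)\ge1]\le2^k(6\Psi+\delta_0).
\end{align*}

Since $W_x=\M_t(C)$ on $F_0$, the main term in (\ref{three}) equals
$$
\sum_{x\in C}\E[W_xa_t(x)]-\sum_{x\in C}\E[W_xa_t(x);F_1]
-\sum_{x\in C}\E[W_xa_t(x);F_2].
$$
The first sum is at most $2^k(m+\delta_0)$. In the second, the
Cauchy--Schwarz inequality gives
$$
-\E[W_xa_t(x);F_1]\le\big(\beta\,\E[W_x(a_t(x)_-)^2]\big)^{1/2}
\le2^{k/2}(6\Psi+\delta_0).
$$
On $F_2$ we have $a_t(x)\ge\Lambda_\tau(x)-\sigma(t)$. By optional
stopping, the third sum is therefore at least
$L\,\E[\M_\tau(C);F_2]\ge0$. Inserting these bounds in (\ref{three})
and using $2^{k/2}=d^{o(1)}$ proves the proposition. \qed

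\begin{prop}\label{sync}
For all $t\le t_*$ we have $\Psi(t)\le2^{-\kappa K+o(K)}$.
\end{prop}

{\em Proof.} Let $R_t:=\sum_{C\ni0}w(C)I_t(C)$ be the speed of the
clock at $0$, and write $a=a_t(0)$ and $Z=Z_t(0)$. Since $Z$ is a
bounded martingale and $a$ is adapted and Lipschitz in $t$, the
function $\Psi$ is absolutely continuous, with
$$
\Psi'=\E\big[Zae^{-a}\big(R\,\one\{\Lambda(0)<A\}-\sigma'\big)\big].
$$
If $R>0$ and $\Lambda(0)<A$, then $Z=e^{a+\sigma}$. If
$\Lambda(0)\ge A$, then $a>0$. Hence
\begin{equation}\label{deriv}
\Psi'\le e^\sigma\,\E[aR]-\sigma'\,\E[Zae^{-a}].
\end{equation}

By symmetry, $\E[aR]=\sum_{C\ni0}w(C)\,\E[I(C)S(C)]/|C|$. We claim that
\begin{align}
\frac{I(C)S(C)}{|C|}\le{}&A\,I(C)\one\{C\text{ is not regular}\}
+A\,\one\{C\in\HH_t(\sigma)\}\nonumber\\
&+\one\{\dim C\le K\}\,e^{-|C|\sigma}\,\M(C)\,
\frac{Y(C)+\varepsilon_0}{|C|}.\label{pointwise}
\end{align}
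This is clear if $C$ is not vacant, and also if $\dim C>K$, since
$S\le A|C|$. So let $C$ be vacant with $\dim C\le K$, and recall that
$I(C)=\M(C)e^{-\Lambda(C)}$. We distinguish two cases.

(a) Suppose $S\ge0$. Then all terms on the right are nonnegative. The
first term suffices if $C$ is not regular, and the second if $C$ is
heavy. If $C$ is light, then $\Lambda(C)\ge|C|\sigma+S-\varepsilon_0$
by (\ref{light}), and $Se^{-S+\varepsilon_0}\le Y+\varepsilon_0$.

(b) Suppose $S<0$. If some vertex is capped, then the right side is
nonnegative. Otherwise $Y=S$, and (\ref{split}) gives
$\Lambda(C)\le|C|\sigma$. This proves (\ref{pointwise}).

Let $b(t):=\E\sum_{C\ni0}w(C)I_t(C)\one\{C\text{ is not regular}\}$. By
(\ref{comp}) and Lemma \ref{regular},
$$
\int_0^\infty b(t)\,dt\le2^{-\kappa K+o(K)} .
$$
Sum (\ref{pointwise}) over $C\ni0$ and apply Proposition \ref{heavy}.
If $C^{(k)}$ denotes any $k$-dimensional face, the result is
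$$
\E[aR]\le Ab+(Ad^{-c}+\varepsilon_0)\rho(\sigma)
+\sum_{k=0}^Kr_k(\sigma)\,2^{-k}\,\E[\M(C^{(k)})Y(C^{(k)})].
$$
When $2^k\sigma\le3L$ we use Proposition \ref{cavity}, noting that
$12\cdot2^{k/2}\le21(L/\sigma)^{1/2}$. When $2^k\sigma>3L$ we use
$2^{-k}\E[\M Y]\le1\le m+A$ together with
$r_k(\sigma)\le qd^{-1/2}r_{k-1}(\sigma)$, which follows from
(\ref{rk}). Every fixed negative power of $d$ is negligible compared
with $\varepsilon_0$, so
$$
\E[aR]\le Ab+\rho(\sigma)\big(m+21(L/\sigma)^{1/2}\Psi+2\varepsilon_0\big).
$$

Substitute this in (\ref{deriv}). We have $e^\sigma\rho(\sigma)=\sigma'$,
and $m-\E[Zae^{-a}]\le6A\Psi$ by (\ref{psi}). Therefore
$$
\Psi'\le\big(6A+21(L/\sigma)^{1/2}\big)\sigma'\,\Psi
+2\varepsilon_0\sigma'+Ae^Ab .
$$
The coefficient of $\Psi$ has integral at most
$6A^2+42(AL)^{1/2}=o(K)$ over $[0,t_*]$. The last two terms have
integral at most $2^{-\kappa K+o(K)}$. Since $\Psi(0)=0$, Gronwall's
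inequality completes the proof. \qed

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We show that $k_0$ is almost a function of the exponential variable
$\xi_0$. Write $T:=T_0$ and $\varepsilon:=5(\log L)/L$.

\begin{prop}\label{window}
With probability $1-O(L^{-2})$,
$$
(1-\varepsilon)L\le2^{k_0}\xi_0\le2(1+\varepsilon)L .
$$
\end{prop}

{\em Proof.} Put $\delta:=2^{-\kappa K/5}$. This is smaller than any
fixed power of $1/L$, and $\Psi\le\delta^4$ on $[0,t_*]$ by Proposition
\ref{sync}. For $t\le t_*$ we have
\begin{equation}\label{fixedt}
P[T>t,\ \Lambda_t(0)<\sigma(t)-\delta]\le6\delta^2,\qquad
P[\Lambda_t(0)>\sigma(t)+\delta]\le6\delta^2 .
\end{equation}
The first bound follows from (\ref{psi}), since $Z_t(0)\ge1$ when
$T>t$. In the second event, the clock reaches $\sigma(t)+\delta$
before time $t$ while $0$ is still uncovered. At that moment
$Z(0)\ge1$, so optional stopping bounds the probability by
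$\E[Z_t(0);\,a_t(0)\ge\delta]\le6\delta^2$.

Apply (\ref{fixedt}) at $O(A/\delta)$ times running from $0$ to $t_*$,
chosen so that $\sigma$ increases by at most $\delta$ from each to the
next. Outside an event of probability $O(A\delta)$ we find that
$$
|\xi_0-\sigma(T)|\le2\delta\ \text{ if }T\le t_*,\qquad
\xi_0\ge2\log L-\delta\ \text{ if }T>t_* .
$$
In particular $\E[(\sigma(T)-\xi_0)_+;\,T\le t_*]=O(A^2\delta)$. By
(\ref{transport}) and convexity, the same bound holds with $\xi_0$
replaced by the average $\bar\xi$ of $\xi_y$ over $y\in C_0$.

Set $u(t):=(1-1/L)\sigma(t)$. Using these facts, Markov's inequality,
the exponential law of $\xi_0$ and Lemma \ref{regular}, we see that
with probability $1-O(L^{-2})$ the face $C_0$ is regular at time $T$
and
\begin{equation}\label{good}
L^{-2}\le\sigma(T)\le2\log L,\qquad|\xi_0-\sigma(T)|\le2\delta,\qquad
\bar\xi\ge u(T).
\end{equation}

Let $t$ satisfy $L^{-2}\le\sigma(t)\le2\log L$, and write $u=u(t)$.
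Call $k\le K$ {\em typical} at time $t$ if
$$
L-4\log L\le2^ku\le2L+8\log L .
$$
If $2^ku$ lies below this range, then $k+1\le K$, and (\ref{rk}) gives
$r_k(u)\le2KL^{-4}r_{k+1}(u)$. If it lies above, then $k\ge1$ and
$r_k(u)\le qL^{-4}r_{k-1}(u)$. So the atypical $k$ contribute
$O(L^{-2})\rho(u)$ to $\rho(u)$. For typical $k$ we have
$r_k(u)\le e^4r_k(\sigma(t))$, and hence $\rho(u)=O(\rho(\sigma(t)))$.

By (\ref{markov}) and (\ref{light}), the probability that a given
$k$-dimensional face $C$ is vacant and light at time $t$, with
$\sum_{y\in C}\Lambda(y)\ge2^ku$, is at most $2\exp(-2^ku)$. Heavy
faces are covered by Proposition \ref{heavy}. Thus by (\ref{comp}),
the probability that $C_0$ is regular, (\ref{good}) holds and $k_0$ is
atypical at time $T$ is at most
$$
O(L^{-2})\int_0^{t_*}\rho(\sigma(t))\,dt
=O(L^{-2})\int_0^{2\log L}e^{-\sigma}\,d\sigma=O(L^{-2}).
$$
Finally, (\ref{good}) implies $\xi_0=u(T)(1+O(1/L))$, and the
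proposition follows. \qed

For $v>0$ let $k(v)$ be the least integer $k$ with $2^kv\ge L$, and put
\begin{equation}\label{step}
\phi(v):=L\,2^{-k(v)}=\frac12\sum_{j\in\Z}v_j\one\{v\ge v_j\},
\qquad v_j:=2^jL .
\end{equation}
Then $\phi(v)\le v$, and $\E\,\phi(\xi_0)=\Phi(L)$ by Lemma
\ref{decay}(i). On the event of Proposition \ref{window} we have
$L2^{-k_0}\le2\xi_0$, and $k_0=k(\xi_0)$ unless $\xi_0$ lies in the set
$$
U:=\bigcup_{j\in\Z}\,[(1-\varepsilon)v_j,(1+\varepsilon)v_j].
$$
Now
$$
\E[1+\xi_0;\ \xi_0\in U]\le2\varepsilon\sum_jv_j(1+2v_j)e^{-v_j/2}
=O(\varepsilon).
$$
Off the event of Proposition \ref{window} we use $L2^{-k_0}\le L$, and
apply the Cauchy--Schwarz inequality to $\phi(\xi_0)$. Altogether,
\begin{equation}\label{final}
P[k_0\ne k(\xi_0)]=O(\varepsilon),\qquad
\E\,|L2^{-k_0}-\phi(\xi_0)|=O(\varepsilon).
\end{equation}

Since $k(v)\le k$ iff $v\ge2^{-k}L$, the first estimate in
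(\ref{final}) and Lemma \ref{decay} prove Theorem \ref{main2}. The
second estimate and (\ref{count}) give
$L\gamma_d=\Phi(L)+O(\varepsilon)$, which is the formula in Theorem
\ref{main1}.

It remains to prove concentration. By (\ref{count}) and (\ref{final}),
$L2^{-d}M_d$ differs from $2^{-d}\sum_x\phi(\xi_x)$ by $O(\varepsilon)$
in mean absolute value. Let $x$ and $y$ differ in more than $L$
coordinates, and put $\pi_d:=P[k_0>L]$, which tends to zero. By Lemma
\ref{decay},
$$
0\le P[\xi_x\ge v_j,\ \xi_y\ge v_l]-e^{-v_j-v_l}
\le\min\{\pi_d,e^{-(v_j+v_l)/2}\}\le\pi_d^{1/2}e^{-(v_j+v_l)/4}.
$$
By (\ref{step}), the covariance of $\phi(\xi_x)$ and $\phi(\xi_y)$ is
$O(\pi_d^{1/2})$. The remaining pairs $x,y$ form a vanishing
proportion of all pairs and have covariance at most $2$. So the
variance of $2^{-d}\sum_x\phi(\xi_x)$ tends to zero. Since $\Phi$ is
bounded away from zero, this proves Theorem \ref{main1}. \qed

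\section{Continuum Packing in a Small Box}

Lemma \ref{decay} does not require a lattice. Fix $2<\ell<3$, and pack
parallel unit cubes in $[0,\ell]^d$, with positions $z$ arriving
according to Lebesgue measure on $[0,\ell-1]^d$. This is Pal\'asti's
model in a box of fixed side. Let $M_d(\ell)$ be the final number of
cubes. In one dimension $\E M_1(\ell)=1+2(\ell-2)/(\ell-1)<2$, so a
product law would make $2^{-d}\E M_d(\ell)$ exponentially small. The
truth is very different.

\begin{theo} (Polylogarithmic lower bound in the continuum)
Let $2<\ell<3$ and $\alpha>1/(\ell-2)$. For all sufficiently large $d$,
$$
(\log d)^{-\alpha}\le2^{-d}\,\E M_d(\ell)\le1 .
$$
\end{theo}

{\em Proof.} Associate to $z$ the face whose $i$-th coordinate is $0$
if $z_i\le\ell-2$, is $1$ if $z_i\ge1$, and is free otherwise. If the
faces of $z$ and $z'$ meet, then for each $i$ the numbers $z_i,z_i'$
both lie in $[0,1)$ or both lie in $(\ell-2,\ell-1]$, so the cubes
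overlap. Thus the packed faces are disjoint, which gives the upper
bound. As long as a vertex is uncovered, all positions sufficiently
near the corresponding corner are almost surely available. Hence the
packed faces eventually partition $\{0,1\}^d$, and (\ref{count}) and
(\ref{transport}) hold.

In the definition of the hazards, replace $w(D)I_s(D)$ by the Lebesgue
measure of the positions with face $D$ that are available at time $s$.
The processes $\M(\B)$ are again martingales, and (\ref{split}) is
unchanged. A coordinate $z_i\in(\ell-2,1)$ does not separate the cube
from any other cube, so an available position stays available when
such a coordinate is changed arbitrarily. This gives (\ref{down}) with
$q=(3-\ell)/(\ell-2)$, that is, with $\kappa=\ell-2$.

Nothing else was used in the proof of Lemma \ref{decay}, so
$P[k_0\ge k]=O(kL2^{-\kappa k})$ with a constant depending on $\ell$.
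For $k:=\lfloor\alpha\log_2L\rfloor$ this is at most $1/2$ when $d$ is
large. Then $\E\,2^{-k_0}\ge\frac12\,2^{-(k-1)}\ge L^{-\alpha}$. \qed

\end{document}
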